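\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theorembodyfont{\rm}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{demo}{\medskip\noindent {\it Proof}.}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Extreme points of the rotation set\\[1mm] for graph maps of degree 1}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
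When a continuous map of a finite graph lifts to a $\IZ^d$-covering and the lift commutes with the translations, the orbits have rotation vectors in $\IR^d$. The convex hull of these vectors is a rational polytope for Markov maps, but already on the figure eight it can have infinitely many extreme points.

We prove that, for every graph, every such map and every $d$, all but finitely many extreme points are rational. In particular the extreme points are countable, and a disc is never a rotation set. Each irrational extreme point is carried by a minimal set on which the dynamics is described by an interval translation map. We also determine exactly which polytopes occur.
\end{abstract}

\section{Introduction}

The rotation theory of Alsed\`a and Ruette \cite{AR} measures how fast the orbits of a graph map turn around one distinguished loop. The resulting rotation set is a subset of $\IR$. Ruette showed that it is a finite union of compact intervals for the graph sigma \cite{R1} and for sun graphs \cite{R2}. On a graph with several loops, one can count the turns around $d$ of them at once. The map then lifts to a map $F$ of a $\IZ^d$-covering, the rotation set $\Rot(F)$ lies in $\IR^d$, and its convex hull is a compact set $K(F)$. For $d=1$ this is just an interval. For $d\geq 2$ the basic problem, as for maps of tori \cite{MZ}, is to find which shapes it can have.

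For Markov maps, $K(F)$ is a polytope with rational vertices \cite{Z}. Beyond this case, the most precise results are due to Boyland, de Carvalho and Hall. They computed the sets of digit frequencies of $\beta$-shifts on $k$ symbols, and found that there may be infinitely many extreme points, of which at most $k-1$ are irrational \cite{BCH1}. They deduced the rotation sets of a one-parameter family of maps of the figure eight, and of an associated family of torus homeomorphisms \cite{BCH2}. Their irrational extreme points come from substitution systems that are known to code certain interval translation maps \cite{BT,BS}. These computations rest on the lexicographic description of $\beta$-shifts. To our knowledge, no restriction on the shape of $K(F)$ was known for general graph maps, even piecewise monotone ones.

In this paper we show that these features hold for all continuous graph maps of degree~1, with no assumption of transitivity or piecewise monotonicity. The main result is that \emph{$K(F)$ has only finitely many extreme points outside $\IQ^d$} (Theorem~\ref{theo:main}). Hence it has countably many extreme points. By \cite{BCH2}, there may be infinitely many, and irrational ones do occur. We also describe the dynamics at an irrational extreme point. Every ergodic measure with this rotation vector is supported on a minimal set, and a first return map of this set is, outside a countable subset, the restriction of an interval translation map (Theorem~\ref{theo:structure}). Finally, a polytope not reduced to a point is of the form $K(F)$ if and only if each of its irrational vertices is an endpoint of a segment contained both in the polytope and in a rational line (Theorem~\ref{theo:polytope}). These results concern the extreme points of $\Rot(F)$. The closedness of $\Rot(F)$, conjectured in \cite{R1}, is neither used nor discussed.

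The proof has three steps. A cut-and-paste argument first shows that an extremal orbit is ordered along the edges, in the way that Aubry--Mather orbits are ordered on the circle \cite{AL}. We then prove that extremal orbits stay uniformly away from each periodic point; this is what allows us to deal with arbitrary continuous maps. Lastly, we compare extremal orbits with finitely many orbits of a piecewise monotone envelope of the map. The envelope is modelled on the upper map of a circle map \cite[Chapter~3]{ALM}, and the comparison is inspired by the Markov diagrams of \cite{H} and \cite{R2}.

\section{Definitions and elementary properties}

\subsection{Lifted graphs of rank $d$}

Throughout the paper, $G$ is a compact connected topological graph with a path metric. We fix a finite set $V$ of \emph{vertices}, containing the endpoints and the branching points, such that the closures of the components of $G\setminus V$ are arcs. These arcs are the \emph{edges}.

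\begin{defi}
A \emph{lifted graph of rank $d$} is a connected regular covering $\pi\colon T\to G$ with deck group $\IZ^d$, whose action is written $x\mapsto x+m$. A continuous map $F\colon T\to T$ is \emph{of degree 1} if $F(x+m)=F(x)+m$ for all $x\in T$ and $m\in\IZ^d$. The map induced on $G$ is denoted by $f$.
\end{defi}

The lifted graphs of \cite{R1} have rank 1. Any map of $G$ that acts as the identity on $H_1(G,\IZ)$ lifts to a map of degree 1 of the maximal abelian covering. From now on $T$ and $F$ are fixed, as well as a continuous map $\psi\colon T\to\IR^d$ such that $\psi(x+m)=\psi(x)+m$.

\subsection{Rotation vectors}

\begin{defi}
The \emph{rotation vector} of $x\in T$, or of $\pi(x)$, is the limit of $\frac1n(\psi(F^n(x))-\psi(x))$, when it exists. The set of rotation vectors is $\Rot(F)$. The function $\psi\circ F-\psi$ descends to $G$, and its integral with respect to an $f$-invariant probability measure $\mu$ is denoted by $\rho(\mu)$. The set of all the vectors $\rho(\mu)$ is $K(F)$.
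\end{defi}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $K(F)$ is compact and is the convex hull of $\Rot(F)$. If an extreme point of $K(F)$ is equal to $\rho(\nu)$, then it is equal to $\rho(\mu)$ for almost every ergodic component $\mu$ of $\nu$.
\item Let $\Lambda\subset G$ be closed and invariant, $y_k\in\pi^{-1}(\Lambda)$ and $n_k\to\infty$. Every limit point of $\frac1{n_k}(\psi(F^{n_k}(y_k))-\psi(y_k))$ is equal to $\rho(\nu)$ for some invariant measure $\nu$ on $\Lambda$.
\item If $A\subset T$ is compact and non empty, $n\geq1$ and $F^n(A)\supset A+m$, then $m/n\in K(F)$.
\end{enumerate}
\end{lem}

Items (i) and (ii) are standard (see \cite[Section~2]{MZ}). Item (iii) follows from (ii), because $F^{kn}(A)\supset A+km$ for all $k\geq 1$.

\subsection{Extremal measures}

A vector is \emph{irrational} if it does not belong to $\IQ^d$.

\begin{defi}
An ergodic measure $\mu$ is \emph{extremal} if $\rho(\mu)$ is an irrational extreme point of $K(F)$.
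\end{defi}

An extremal measure has no atom. When such a measure $\mu$ is given, $\Lambda$ denotes its support and
$$
e=\rho(\mu),\qquad \Gamma=\IZ e+\IZ^d,\qquad C=\{c(v-e)\mid c\geq0,\ v\in K(F)\}.
$$
Each element of $\Gamma$ can be written $ke+m$ in a unique way. Since $e$ is extreme, the convex cone $C$ satisfies $C\cap(-C)=\{0\}$. Thus we get a partial order on $\IR^d$ by setting
$$
s\preceq t\iff s-t\in C.
$$
If $d=1$ and $e=\max K(F)>\min K(F)$, this is the usual order. By Lemma~\ref{lem:basic}(iii), for every non empty compact set $A$ and every $n\geq1$,
\begin{equation}\label{eq:loop}
F^n(A)\supset A+m\ \Longrightarrow\ ne-m\succ0.
\end{equation}
The \emph{mass} of a compact set or an interval $A\subset T$ is $|A|=\mu(\pi(A))$. By invariance, $|F(A)|\geq|A|$.

A \emph{cycle of graphs} of period $k$ is a union of $k$ disjoint subgraphs that are cyclically permuted by $f$. We use the following results of Blokh \cite{B0,B1}. See \cite[Section~2]{RS} for the first part, and \cite{ADR,HKO} for the structure of transitive maps.

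\begin{theo}\label{theo:blokh}
Let $\Lambda$ be an infinite $\omega$-limit set of $f$. Either $\Lambda$ is contained in cycles of graphs of arbitrarily large periods, or there exist a cycle of graphs $D\supset\Lambda$, a transitive map $\bar f$ of a finite union of graphs $\bar D$, and a semi-conjugacy $\chi\colon D\to\bar D$ from $f|_D$ to $\bar f$ whose fibres are connected and meet $\Lambda$ in finite sets. In the second case, one of the following holds.
\begin{itemize}
\item[a)] $\bar D$ consists of $k$ disjoint circles that are cyclically permuted, and $\bar f^k$ is conjugate to an irrational rotation on each of them.
\item[b)] $\bar D$ is a union of $k$ subgraphs with finite pairwise intersections that are cyclically permuted, and $\bar f^k$ is topologically mixing on each of them.
\end{itemize}
\end{theo}

\begin{defi}
An extremal measure is \emph{of rotation type} if its support falls under case a). It is \emph{expanding} if there exists $\delta>0$ such that every continuum $A\subset T$ with $|A|>0$ satisfies $|F^n(A)|\geq\delta$ for all large $n$.
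\end{defi}

\begin{lem}\label{lem:dichotomy}
Every extremal measure is expanding or of rotation type. There are finitely many measures of rotation type, and each of them is the only invariant measure on the corresponding cycle $D$.
\end{lem}

\begin{demo}
The support $\Lambda$ is the $\omega$-limit set of almost every point. A cycle of graphs of period $k>\#V$ has a component which is an arc, and $F^k$ maps a lift of this arc into one of its translates. So all the points of such a cycle have the same rational rotation vector. Hence we are in case a) or b). Only countably many fibres of $\chi$ are non degenerate. Therefore $\chi_*\mu$ has no atom, and $\mu$-almost every point is a whole fibre.

In case b), let $A$ be a continuum with $|A|>0$. Then $\pi(A)\cap D$ contains an arc of positive measure, whose image by $\chi$ contains an arc $A'$ in one of the $k$ subgraphs. By mixing, the continua $\bar f^{kn}(A')$ converge to this subgraph in the Hausdorff metric, so their $\chi_*\mu$-measure tends to $1/k$. Thus $\mu$ is expanding, with $\delta=1/(2k)$.

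In case a), an invariant measure on $D$ projects to the unique invariant measure of $\bar f$. It gives no mass to the non degenerate fibres, so it is equal to $\mu$. The cycles corresponding to two distinct measures are therefore disjoint, since their intersection is closed and invariant. Each of them contains a circle, hence a vertex.
\end{demo}

\section{Sequences of coverings}

In this section $e$ is an irrational extreme point of $K(F)$.

\begin{defi}
A \emph{chain} is a sequence $(A_k)_{k\geq0}$ of compact subsets of $T$ such that $F(A_k)\supset A_{k+1}$ for all $k$, and such that some point $x$ of rotation vector $e$ satisfies $F^k(x)\in A_k$ for all $k$.
\end{defi}

If a portion of a chain can be replaced by another one at a positive proportion of the times, then doing so moves the rotation vector, which has to stay in $K(F)$. This is the content of the next lemma.

\begin{lem}\label{lem:surgery}
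Let $(A_k)$ be a chain, $p,r\geq0$ and $m\in\IZ^d$. If $F^p(A_k)\supset A_{k+r}+m$ for a set of integers $k$ of positive upper density, then $m+(r-p)e\preceq0$.
\end{lem}

\begin{demo}
There exists $c\in(0,\frac1{r+1})$ such that, for arbitrarily large $n$, we can choose $l=\lfloor cn\rfloor$ of these integers in $[0,n-r]$ at mutual distances greater than $r$. We use the given covering at these $l$ places, and the coverings of the chain elsewhere. We get
$$
F^{n+l(p-r)}(A_0)\supset A_n+lm\ni F^n(x)+lm.
$$
By Lemma~\ref{lem:basic}(ii), $K(F)$ contains $\dfrac{e+cm}{1+c(p-r)}=e+\dfrac{c\,(m+(r-p)e)}{1+c(p-r)}$.
\end{demo}

\begin{lem}\label{lem:norepeat}
Let $(A_k)$ be a chain and $A$ a compact set. The set of integers $k$ such that $A_k$ is a translate of $A$ has density zero.
\end{lem}

\begin{demo}
Otherwise there exist $r\geq1$ and $m\in\IZ^d$ such that $A_{k+r}=A_k+m$ for a set of $k$ of positive upper density. For these $k$ we have $A_k\supset A_{k+r}-m$ and $F^r(A_k)\supset A_k+m$. Lemma~\ref{lem:surgery} gives $re-m\preceq0$ and $m-re\preceq0$. Hence $e=m/r$, a contradiction.
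\end{demo}

\section{Study of the extremal measures}

\subsection{Ordered orbits}

The next proposition attaches to each point $x_t$ of a typical orbit a set $W_t$, to be thought of as what lies behind $x_t$. For a circle map and $e=\max K(F)$, the model is $W_t=(-\infty,x_t]$.

\begin{prop}\label{prop:order}
Let $\mu$ be an expanding extremal measure. There exist points $x_t\in\pi^{-1}(\Lambda)$ and sets $W_t\subset T$, indexed by $t\in\Gamma$, and a point $c_E$ in each edge $E$ of $G$, with the following properties.
\begin{enumerate}
\item $F(x_t)=x_{t+e}$ and $x_t+m=x_{t+m}$. The orbit of $\pi(x_t)$ is equidistributed for $\mu$ and avoids $V$. Every arc with endpoint $x_t$ has positive mass.
\item $F(W_t)\subset W_{t+e}$ and $W_t+m=W_{t+m}$. If $s\preceq t$ then $W_s\subset W_t$.
\item $x_s\in W_t$ if and only if $s\preceq t$.
\item Orient the components of $E\setminus\{c_E\}$ towards $c_E$, and lift this orientation to $T$. If $\pi(x_t)$ is not one of the points $c_E$, then $W_t$ contains the whole part of the edge of $x_t$ that lies behind $x_t$.
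\end{enumerate}
\end{prop}

\begin{demo}
\textbf{Step 1: a canonical chain.}
Let $J\subset T$ be an arc in the interior of an edge with $0<|J|<\delta$. A point $x\in J+m$ cuts $J+m$ into two closed arcs $J^-(x)$ and $J^+(x)$, the signs being chosen consistently with translations. For almost every $x$, both have positive mass. Since $\mu$ is aperiodic, there exist $n_0$ and a Borel set $B\subset\pi(J)$ of positive measure such that $|F^{n_0}(J^\pm(x))|\geq\delta$ for all $x\in\pi^{-1}(B)$, and such that the return times to $B$ are at least $n_0$.

Let $x$ and $x'=F^n(x)$ be consecutive visits of an orbit to $\pi^{-1}(B)$, and let $\sigma$ be a sign. The continuum $F^n(J^\sigma(x))$ contains $x'$ and is not contained in a translate of $J$. So it contains $J^{\sigma'}(x')$ for some sign $\sigma'$; we take $\sigma'=-$ if both signs are possible. In this way, a sign at one visit determines a sign at all later visits.

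For almost every $x$, the sequences of signs starting with $-$ and with $+$ eventually coincide. Indeed, otherwise they differ at every visit. Then the translate of $J$ at each visit covers the translate at the next visit. These translates and their intermediate images form a chain, which contradicts Lemma~\ref{lem:norepeat}.

Now take a two-sided orbit that is typical for the natural extension of $\mu$, and lift it to an orbit $(x_k)_{k\in\IZ}$ of $F$. The time needed for the two sequences to merge is bounded on a subset of $B$ of positive measure, and this subset is visited arbitrarily far in the past. Hence, at each visit $i$ to $\pi^{-1}(B)$, all the sequences that start far enough in the past give the same sign $\sigma_i$. We set
$$
A_k=F^{k-i}(J^{\sigma_i}(x_i)),\quad\mbox{where $i$ is the last visit with }i\leq k.
$$
These continua depend on the orbit in a measurable and stationary way, $x_k\in A_k$, $|A_k|>0$ and $F(A_k)\supset A_{k+1}$. Moreover,
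\begin{equation}\label{eq:regain}
\mbox{if $A$ is a continuum, $x_k\in A$ and $|A|>0$, then $F^l(A)\supset A_{k+l}$ for all large $l$.}
\end{equation}
Indeed, at a late visit $i$ the set $F^{i-k}(A)$ contains $J^-(x_i)$ or $J^+(x_i)$, and the sequence of signs starting there merges with the canonical one.

\medskip
\textbf{Step 2: the order.}
Let $U_k=\bigcup_{n\geq0}F^n(A_{k-n})$. This is an increasing union of continua containing $x_k$, and $F(U_k)=U_{k+1}$. Suppose that $x_j+m\in F^n(A_{k-n})$. By \eqref{eq:regain}, $F^{n+l}(A_{k-n})\supset A_{j+l}+m$ for large $l$. There are countably many relations of the form $F^p(A_i)\supset A_{i+r}+m$. By the ergodic theorem, for a typical orbit, each of them that holds for one $i$ holds for a set of $i\geq0$ of positive density. Thus Lemma~\ref{lem:surgery} applies with $p=n+l$ and $r=j+l-k+n$, and gives $m+(j-k)e\preceq0$.

We change the indices: for $t=ke+m$, we write $x_t$ for $x_k+m$ and $U_t$ for $U_k+m$. We have just proved that $x_s\in U_t$ implies $s\preceq t$. Hence the sets $W_t=\bigcup_{s\in\Gamma,\,s\preceq t}U_s$ satisfy (ii) and (iii). Property (i) holds for a typical orbit, because only countably many points of $\Lambda$ are endpoints of an arc of measure zero.

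\medskip
\textbf{Step 3: the sets $U_k$ are unbounded.}
In this step we use integer indices again. One of the signs occurs with positive frequency. At the visits with this sign, the points $\pi(x_i)$ cannot form a monotone sequence in $\pi(J)$, because $\mu$ has no atom. So there exist a visit $i$, an integer $p\geq1$ and $m\in\IZ^d$ such that $F^p(A_i)\supset A_{i+p}\supset A_i+m$. Then $U_{i+np}$ contains both $x_{i+np}$ and $x_i+nm$. Since $pe\neq m$, it follows that $\diam\psi(U_k)\to\infty$. This sequence is stationary, so by Poincar\'e recurrence all its terms are infinite for a typical orbit.

\medskip
\textbf{Step 4: the orientation.}
Identify an edge of $T$ with $[0,1]$. If $x_t\in[0,1]$, the set $U_t$ is arcwise connected and unbounded, so $W_t$ contains $[0,x_t]$ or $[x_t,1]$. If $x_t<x_s$, we cannot have both $W_t\supset[x_t,1]$ and $W_s\supset[0,x_s]$, since (iii) would give $s=t$. Therefore (iv) holds with $c_E$ the projection of $\inf\{x_t\in[0,1]\mid W_t\supset[x_t,1]\}$, where $\inf\emptyset=1$.
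\end{demo}

We fix such objects for each expanding extremal measure. The $x_t$ are called \emph{orbit points} and the $c_E$ \emph{cut points}. The orbit points are pairwise distinct and dense in $\pi^{-1}(\Lambda)$, and each of them is accumulated on both sides by other ones. If $P\subset G$ is a finite set containing the vertices and the cut points, the components of $G\setminus P$ and of $T\setminus\pi^{-1}(P)$ are called \emph{pieces}. They are oriented, and by (iii) and (iv),
\begin{equation}\label{eq:order}
\mbox{if $x_s<x_t$ in the same piece, then $s\prec t$.}
\end{equation}

\subsection{Partition into cells}\label{subsec:cells}

A sequence $(\mu_j)$ of expanding extremal measures is called \emph{convergent} if its cut points converge in each edge. Every sequence has a convergent subsequence. Given a convergent sequence, we build a finite structure that is suitable for all $\mu_j$ with $j$ large.

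We orient the edges towards the limit cut points. Let $P$ be a finite set containing these points and $V$. We add to $P$ the orbits of those of its points that have a finite orbit. Then there exists $q\geq1$ such that $h=f^q$ fixes the periodic points in $P$, and sends every point of $P$ either outside $P$ or into
$$
Q=\{b\in P\mid h(b)=b\}.
$$
Thus every $x\in G$ satisfies $h(x)\notin P$, or $h^2(x)\notin P$, or $h^2(x)\in Q$.

Let $N$ be an open set containing $Q$, and let $Y$ be the complement of the open $\eta$-neighbourhood of $P$. By compactness, if $\eta$ is small, every $x\in G$ satisfies $h(x)\in\Int Y$, or $h^2(x)\in\Int Y$, or $h^2(x)\in N$. So we can divide $Y$ into finitely many oriented arcs $I=[a_I,b_I]$ with disjoint interiors, called \emph{cells}, and declare each cell to be of one of two kinds:
\begin{itemize}
\item a \emph{regular} cell satisfies $h^{n_I}(I)\subset Y$ for some chosen $n_I\in\{1,2\}$;
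\item a \emph{singular} cell satisfies $h^2(I)\subset N$.
\end{itemize}
We may require finitely many given compact arcs of $G\setminus P$ to be unions of cells. The \emph{envelope} is the partial map $g$ defined by
$$
g(z)=\max h^{n_I}([a_I,z])\quad\mbox{if $I$ is regular and }z\in(a_I,b_I].
$$
The maximum is taken in the component of $Y$ that contains $h^{n_I}(I)$. None of these objects depends on $j$.

Now let $j$ be so large that the orientation given by $\mu_j$ agrees with the limit orientation on $Y$. We use the notation of Proposition~\ref{prop:order} for $\mu_j$, omitting $j$. An index $t$ is \emph{late} if the forward orbit of $\pi(x_t)$ contains no endpoint of a cell. For any $t$, the index $t+ke$ is late when $k$ is large.

\begin{defi}
Let $t_0$ be late with $y_0=\pi(x_{t_0})\in Y$. Let $I_0$ be the cell of $y_0$ and $z_0=b_{I_0}$. As long as $I_k$ is regular, we set $t_{k+1}=t_k+qn_{I_k}e$ and $y_{k+1}=\pi(x_{t_{k+1}})$, we call $I_{k+1}$ the cell of $y_{k+1}$, and we set
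$$
z_{k+1}=\min(g(z_k),b_{I_{k+1}}).
$$
The sequence $(z_k)$ is the \emph{lead} starting at $t_0$. We denote by $L_k$ the lift of $[a_{I_k},z_k]$ that contains $x_{t_k}$.
\end{defi}

By induction, $a_{I_k}<y_k\leq z_k\leq b_{I_k}$, and each $z_k$ belongs to the $g$-orbit of one of the points $b_I$.

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item If $c\in\Gamma$, $c\succeq0$ and $L_0\subset W_{t_0+c}$, then $L_k\subset W_{t_k+c}$ for all $k$.
\item If all the cells $I_k$ are regular, the set $\{k\mid z_k=b_{I_k}\}$ has density zero.
\end{enumerate}
\end{lem}

\begin{demo}
Write $n=n_{I_k}$. The image $F^{qn}(L_k)$ contains the lift of $[y_{k+1},z_{k+1}]$ in $L_{k+1}$. The rest of $L_{k+1}$ is contained in $W_{t_{k+1}}\subset W_{t_{k+1}+c}$. This proves (i) by induction.

The lift of $h^n([a_{I_k},y_k])$ through $x_{t_{k+1}}$ is contained in $W_{t_{k+1}}$. It cannot extend beyond $x_{t_{k+1}}$, because it would then contain an orbit point $x_s$ with $s\succ t_{k+1}$. Hence $g(z_k)=\max h^n([y_k,z_k])$. If $L'_k\subset L_k$ is the lift of $[y_k,z_k]$, we get $F^{qn}(L'_k)\supset L'_{k+1}$.

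Suppose that $k<l$, $I_k=I_l=I$, $z_k=z_l=b_I$ and $y_l\leq y_k$. Write $t_l=t_k+pe$ and $L_l=L_k+m$. Then $F^p(L'_k)\supset L'_l\supset L'_k+m$, so $pe-m\succ0$ by \eqref{eq:loop}. But $x_{t_l-m}\leq x_{t_k}$, so $pe-m\preceq0$ by \eqref{eq:order}. This is a contradiction. Therefore, along the integers $k$ such that $I_k=I$ and $z_k=b_I$, the points $y_k$ increase. Since the orbit is equidistributed for a measure without atoms, these integers have density zero.
\end{demo}

\subsection{Distance to the periodic points}

Near a periodic branching point, a continuous map may oscillate infinitely often between the edges, so that no finite partition describes it. The next proposition says that extremal orbits do not go there.

\begin{prop}\label{prop:periodic}
The closure of the union of the supports of all the expanding extremal measures contains no periodic point of $f$.
\end{prop}

The idea is that an orbit which waits a little longer near one periodic point gains a definite lead, and that this lead lets it leave the next periodic point in bounded time.

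\begin{demo}
Otherwise there is a convergent sequence $(\mu_j)$ whose supports $\Lambda_j$ come arbitrarily close to a periodic point as $j\to\infty$. We put this point in $P$, and define $q,h,Q$ as in Section~\ref{subsec:cells}. After taking a subsequence, there is a non empty set $Q^*\subset Q$ such that $\dist(b,\Lambda_j)$ tends to $0$ for $b\in Q^*$ and is bounded away from $0$ for $b\in Q\setminus Q^*$.

\medskip
\textbf{Step 1: choices that do not depend on $j$.}
Around the points $b\in Q$, take disjoint closed balls that meet $P$ only at their centres. They are stars, and $[y,y']$ denotes the arc joining two points in such a star. Choose $\eps_0>0$ such that the closed ball $S_b$ of radius $\eps_0$ and its image $h(S_b)$ lie in the star of $b$, and such that $S_b$ misses all the $\Lambda_j$ if $b\notin Q^*$. Then
\begin{equation}\label{eq:star}
h([y,y'])\supset[h(y),h(y')]\quad\mbox{for all }y,y'\in S_b,
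\end{equation}
and the same holds for the lifts. The components of $S_b\setminus\{b\}$ are called \emph{legs}.

Let $R$ be an integer greater than twice the maximal valence of $G$. Choose $\eps_0>\eps_1>\cdots>\eps_R>0$ such that $\dist(y,b)\leq\eps_{i+1}$ implies $\dist(h(y),b)\leq\eps_i$ for all $b\in Q$. Let $N_b$ be the open ball of centre $b$ and radius $\eps_R$. A \emph{zone} is the part of a leg where $\eps_{i+1}\leq\dist(\cdot,b)\leq\eps_i$, for some $0\leq i<R$. A point of this leg is \emph{before} the zone if its distance to $b$ is at most $\eps_{i+1}$, and \emph{past} the zone if this distance is at least $\eps_i$.

A zone $Z\subset S_b$ is a \emph{gate} if its leg is oriented away from $b$, and there is an orbit segment $y,h(y),\ldots,h^p(y)$ in $S_b$ with $y$ before $Z$ and $h^p(y)$ past $Z$. Let $p^*\geq1$ be such that we can take $p\leq p^*$ for every gate.

We construct the cells with $N=\bigcup_{b\in Q}N_b$, in such a way that each zone is a union of cells. Let $\Xi$ be the set of points that belong both to the $g$-orbit of some $b_{I'}$ and to $(a_I,b_I]$ for some singular cell $I$. It is finite, because a $g$-orbit stops at the first such point. Let $\xi\in\Xi\cap(a_I,b_I]$ and let $Z\subset S_b$ be a gate. The pair $(\xi,Z)$ is \emph{admissible} if there exist $y\in[a_I,\xi]$ and $\tau\geq2$ such that $h^i(y)\in S_b$ for $2\leq i\leq\tau$ and $h^\tau(y)$ is past $Z$. Let $\tau^*\geq2$ be such that we can take $\tau\leq\tau^*$ for every admissible pair.

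Finally, let $M=\tau^*+2p^*$, and let $O_b$ be the open neighbourhood of $b$ formed by the points $y$ such that $h^i(y)\in N_b\setminus Y$ for $0\leq i\leq M$.

\medskip
We now fix $j$ large enough for Section~\ref{subsec:cells} to apply, and such that $\mu_j(O_b)>0$ for all $b\in Q^*$. For $b\in Q$, the map $F^q$ translates the lifts of $b$ by some $m_b\in\IZ^d$. By \eqref{eq:loop},
$$
\gamma_b:=qe-m_b\succ0.
$$
The map $F^q-m_b$ acts on each lift of $S_b$ as $h$ acts on $S_b$. Consequently,
\begin{equation}\label{eq:wait}
\begin{array}{c}
\mbox{if $y=\pi(x_t)$ and $y,h(y),\ldots,h^n(y)\in S_b$, then $x_{t+n\gamma_b}$ lies over $h^n(y)$}\\
\mbox{and belongs to the same lift of $S_b$ as $x_t$.}
\end{array}
\end{equation}

\medskip
\textbf{Step 2:} \emph{if $\pi(x_t)\in N_b$, then its $h$-orbit visits a gate, and later a point past this gate, before leaving $S_b$.}

The orbit does leave $S_b$, because $e\neq m_b/q$. For $i=R-1,\ldots,0$, its first point at distance greater than $\eps_{i+1}$ from $b$ is at distance at most $\eps_i$. Three of these $R$ points lie on the same leg. In chronological order, the second one is in a zone $Z$, the first one is before $Z$ and the third one is past $Z$. By \eqref{eq:wait} and \eqref{eq:order}, the third one is not behind the second one. So the leg is oriented away from $b$, and $Z$ is a gate.

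\medskip
\textbf{Step 3:} \emph{if $\pi(x_t)$ is in a gate $Z\subset S_b$, then the lift of $Z$ through $x_t$ is contained in $W_{t+p^*\gamma_b}$.}

Take $y$ and $p\leq p^*$ as in the definition of a gate. By Proposition~\ref{prop:order}(iv), $W_t$ contains the lift of $[b,\pi(x_t)]$ through $x_t$, and this arc contains a lift of $[b,y]$. We apply $(F^q-m_b)^p$. By \eqref{eq:star}, $W_{t+p\gamma_b}$ contains the lift of $[b,h^p(y)]\supset Z$ in the same lift of $S_b$. Since $W_{t+p\gamma_b}\subset W_{t+p^*\gamma_b}$, the claim follows.

\medskip
\textbf{Step 4:} \emph{for every $b\in Q^*$ there exists $b'\in Q^*$ such that $2\gamma_b\preceq\gamma_{b'}$.}

There is a late index $t$ such that $w_n=h^n(\pi(x_t))$ belongs to $O_b$ for infinitely many $n\geq0$. By Step~2, we can choose $n^*$ such that $w_{n^*}\in O_b$ and some gate has been visited earlier. Let $n_0<n^*$ be the time of the last such visit. This gate lies in some $S_{b'}$, and $b'\in Q^*$ because $w_{n_0}\in\Lambda_j$.

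Consider the lead starting at time $n_0$. It advances by one or two iterates of $h$ at a time, and the corresponding points $w_n$ are in $Y$. Since $w_{n^*}$ and $w_{n^*+1}$ are not in $Y$, it stops in a singular cell $I$ at some time $n'\in[n_0,n^*)$, with a value $\xi\in\Xi$. Let $s=t+n'qe$ and let $L$ be the lift of $[a_I,\xi]$ through $x_s$. By Step~3 and Lemma~\ref{lem:lead}(i),
\begin{equation}\label{eq:L}
L\subset W_{s+p^*\gamma_{b'}}.
\end{equation}

The connected set $h^2(I)$ lies in some $N_{b''}$ and contains $w_{n'+2}$. No gate is visited at the times $n_0<n\leq n^*+M$. By Step~2, the orbit stays in $S_{b''}$ from time $n'+2$ to time $n^*+M$, and thus $b''=b$. By Step~2 again, without leaving $S_b$, it visits a gate $Z$ at some time $n_1>n^*+M$ and then goes past $Z$. So $(\xi,Z)$ is admissible. Take $y$ and $\tau\leq\tau^*$ as in the definition of admissibility, and set $l=n_1-n'-\tau$. Then $l>2p^*$.

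By \eqref{eq:star}, $F^{q\tau}(L)$ contains the lift through $x_{s+\tau qe}$ of the arc $[w_{n'+\tau},h^\tau(y)]$. By \eqref{eq:wait}, the point over $w_{n_1}$ in the same lift of $S_b$ is $x_{s+\tau qe+l\gamma_b}$. If $w_{n'+\tau}$ were on the leg of $Z$ and farther from $b$ than $w_{n_1}$, then \eqref{eq:order} would give $l\gamma_b\prec0$, which is false. As $h^\tau(y)$ is past $Z$, it follows that $w_{n_1}\in[w_{n'+\tau},h^\tau(y)]$. With \eqref{eq:L}, we obtain
$$
x_{s+\tau qe+l\gamma_b}\in F^{q\tau}(L)\subset W_{s+\tau qe+p^*\gamma_{b'}}.
$$
Hence $l\gamma_b\preceq p^*\gamma_{b'}$ by Proposition~\ref{prop:order}(iii). Since $l>2p^*$, this proves Step~4.

\medskip
The map $b\mapsto b'$ of the finite set $Q^*$ has a periodic point $b$, say of period $k$. Then $2^k\gamma_b\preceq\gamma_b$, which contradicts $\gamma_b\succ0$.
\end{demo}

\subsection{Minimality and interval translation maps}

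Let $\mu$ be an expanding extremal measure. By Proposition~\ref{prop:periodic}, $\Lambda$ contains no periodic point. We first replace the partial order $\preceq$ by a real coordinate.

\begin{lem}\label{lem:u}
There exist a finite set $P$, containing the vertices and the cut points, and a linear form $\lambda$ on $\IR^d$ such that the function $u(x_t)=\lambda(t)$ is strictly increasing on the orbit points of each piece.
\end{lem}

\begin{demo}
Let $\CE(P)$ be the vector space spanned by the differences $s-t$, where $x_s,x_t$ lie in the same piece. It is not $\{0\}$. Choose $P$ such that $\CE=\CE(P)$ has minimal dimension. The convex cone $C\cap\CE$ is not the whole of $\CE$. So there is a linear form $\lambda$ which is not identically zero on $\CE$ and satisfies $\lambda\leq0$ on $C\cap\CE$. By \eqref{eq:order}, $u$ is non decreasing in each piece.

If $u$ takes some value at two or more orbit points of a piece, we call the convex hull of all these points a \emph{plateau}. Plateaus are pairwise disjoint and have positive mass. Suppose that there is one. It contains a point $x_t$ whose forward orbit avoids $\pi^{-1}(P)$. It also contains points $x_s\neq x_t$ arbitrarily close to $x_t$, and $u(x_{s+e})=u(x_{t+e})$, so $x_{t+e}$ is in a plateau too. By induction, $x_{t+ke}$ belongs to a plateau $A_k$ for all $k\geq0$. Note that
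\begin{equation}\label{eq:finite}
\mbox{given $A_k$ and $n$, there are finitely many possibilities for $A_{k+n}$,}
\end{equation}
because $F^n(A_k)$ meets finitely many pieces and the value of $u$ on $A_{k+n}$ is determined.

Let $M=\#P+1$. Since $\Lambda$ contains no periodic point, each of its points is sent outside $P$ by some $f^n$ with $1\leq n\leq M$. By compactness there is $\eps>0$ such that, if $\diam A_k<\eps$, then $F^n(A_k)$ lies in one piece for some $1\leq n\leq M$. In this case $F^n$ sends all the orbit points of $A_k$ into $A_{k+n}$. Taking closures, we get $|A_{k+n}|\geq|A_k|$. Up to translation, only finitely many plateaus have diameter at least $\eps$. If $A_k$ is one of them, then $|A_{k+1}|$ is bounded below by \eqref{eq:finite}.

Hence there is $c>0$ such that $|A_k|\geq c$ at least once in every $M$ consecutive steps. Up to translation, only finitely many plateaus have mass at least $c$. By \eqref{eq:finite}, the sets $\pi(A_k)$ are therefore finite in number. Their closures cover $\Lambda$. Adding their endpoints to $P$, we get a set $P'$ with $\CE(P')\subset\CE\cap\ker\lambda$. This contradicts the choice of $P$.
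\end{demo}

We keep $P$, $\lambda$ and $u$ as in this lemma. If $H=F^n-m$, then on the orbit points
\begin{equation}\label{eq:translate}
u\circ H=u+\lambda(ne-m).
\end{equation}
A compact arc of $T$ is called \emph{inner} if it lies strictly between two orbit points of one piece. The function $u$ is bounded on an inner arc. All but finitely many points of $\Lambda$ lift to the interior of an inner arc.

\begin{lem}\label{lem:minimal}
The set $\Lambda$ is minimal.
\end{lem}

\begin{demo}
Let $\Lambda_0\subsetneq\Lambda$ be a minimal set and $X=\pi^{-1}(\Lambda_0)$. The set $\Lambda_0$ is infinite. Moreover $X$ contains no orbit point, hence no arc. So $\Lambda_0$ is a Cantor set. Choose an open set $O$ that meets $\Lambda$ and whose closure misses $\Lambda_0$. Choose also an inner arc $J$ that meets $X$ and has its endpoints outside $X$. By minimality and compactness, $X\cap J$ is covered by finitely many disjoint arcs $J_i\subset J$ with endpoints in $X$, for which there are maps $H_i=F^{n_i}-m_i$, $n_i\geq1$, such that
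$$
H_i(J_i)\subset J\quad\mbox{and}\quad f^n(\pi(J_i))\cap O=\emptyset\ \mbox{ for }0\leq n\leq n_i.
$$

A \emph{value} at $z\in X\cap J$ is a limit of $u$ along a sequence of orbit points tending to $z$. Each such $z$ has at least one value, and the values are non decreasing in $z$. If $r$ is a value at $z$ and $x_t\in J$, then by Lemma~\ref{lem:u} we have $r<u(x_t)$ when $z<x_t$, and $r>u(x_t)$ when $z>x_t$. If $z\in J_i$, then $r+\lambda(n_ie-m_i)$ is a value at $H_i(z)$, by \eqref{eq:translate}.

Choose $\eta>0$ smaller than the oscillation of $u$ on every component of $J\setminus\bigcup J_i$ that contains an orbit point. Say that $x_t\in J$ is \emph{trapped} if there are points $z<x_t<z'$ of $X\cap J$ with values $r,r'$ such that $r'-r<\eta$. Trapped points exist. Indeed, $X\cap J$ is infinite and the values are bounded, so there are three points of $X\cap J$ with values closer than $\eta$, and the middle one is a limit of orbit points.

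By the choice of $\eta$, a trapped point $x_t$ lies in some $J_i$. Replacing $z$ or $z'$ by an endpoint of $J_i$ if necessary, we may assume that $z,z'\in J_i$. Then $H_i(x_t)$ is trapped by $H_i(z)$ and $H_i(z')$. By induction, the forward orbit of $\pi(x_t)$ never enters $O$. This is impossible because it is dense in $\Lambda$.
\end{demo}

An \emph{interval translation map} \cite{BK} is a map $\theta$ of a bounded half-open interval into itself which is a translation on each element of a finite partition into half-open intervals. The following fact is due to Buzzi and Hubert \cite{BH}. We include a short proof.

\begin{lem}\label{lem:BH}
An interval translation map has finitely many ergodic measures without atoms.
\end{lem}

\begin{demo}
Let the partition be given by $0=a_0<\cdots<a_r=1$. If there are $r+1$ such measures, some non zero linear combination $\nu$ of them vanishes on each $[a_{i-1},a_i)$. The function $\Phi(x)=\nu([0,x))$ is continuous and vanishes at the points $a_i$. By invariance, $\Phi(y)=\sum_{\theta(x)=y}\Phi(x)$. Thus $|\Phi(y)|\leq\sum_{\theta(x)=y}|\Phi(x)|$, with equality almost everywhere because both sides have the same Lebesgue integral. So the open set $O=\{\Phi\neq0\}$ satisfies $\theta(O)=O$ up to a Lebesgue null set. This forces the open sets $\theta(O\cap(a_{i-1},a_i))$ to be disjoint, and hence $\Phi\circ\theta=\Phi$ on $O$.

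The orbit of $x\in O$ therefore stays at distance greater than some $\eps>0$ from the $a_i$. If $\theta^n(x)=x+s$ with $|s|<\eps$, then $\theta^{kn}(x)=x+ks$ for all $k$, so $s=0$. Thus the recurrent points of $O$ are periodic, and our measures give no mass to $O$. It follows that $\Phi$ is locally constant on $O$. By continuity $\Phi=0$, a contradiction.
\end{demo}

\begin{theo}\label{theo:structure}
Let $F$ be a continuous map of degree 1 of a lifted graph of rank $d$. Let $\mu$ be an ergodic measure whose rotation vector is an irrational extreme point of $K(F)$, and let $\Lambda$ be its support.
\begin{enumerate}
\item $\Lambda$ is a minimal set.
\item There exist an arc $J\subset G$ with $\mu(J)>0$, a monotone function $u\colon J\to\IR$ and an interval translation map $\theta$ such that, outside a countable subset of $\Lambda\cap J$, the function $u$ is injective on $\Lambda\cap J$ and satisfies $u\circ f_J=\theta\circ u$. Here $f_J$ is the first return map of $\Lambda\cap J$.
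\item $\Lambda$ carries finitely many ergodic measures.
\end{enumerate}
\end{theo}

\begin{demo}
If $\mu$ is of rotation type, (i) and (iii) follow from the unique ergodicity in Lemma~\ref{lem:dichotomy}. For (ii), take a small arc $J\subset D\setminus V$ of positive measure whose endpoints are whole fibres, and $u=\chi|_J$. The first return map of a rotation to an arc is an interval exchange.

Suppose that $\mu$ is expanding. Then (i) is Lemma~\ref{lem:minimal}. Let $X=\pi^{-1}(\Lambda)$. Let $J$ be an inner arc of positive mass, which we identify with its projection, and let $J'$ be an inner arc containing $J$ in its interior. By minimality, the return times to $J$ are bounded by some $n_0$. Consider the finitely many maps $H=F^n-m$ with $1\leq n\leq n_0$ and $H(J)\cap J\neq\emptyset$. For each of them, cut $J$ into finitely many arcs whose images either miss $J$ or lie in $J'$. Inside an arc of the second kind, $H$ is strictly increasing on the orbit points by \eqref{eq:translate}. So it is non decreasing and at most two-to-one on $X$, and the points of $X$ that it sends into $J$ are those of some interval. Consequently $X\cap J$ is covered, up to a finite set, by finitely many disjoint open intervals $J_i\subset J$ meeting $X$, such that on $X\cap J_i$ the map $f_J$ is at most two-to-one and equal to a single map $F^{n_i}-m_i$.

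Let $B_i=[\inf u,\sup u)$, the bounds being taken over the orbit points of $J_i$, and define $B$ from $J$ in the same way. The $B_i$ are disjoint subintervals of $B$. Let $\theta$ be the translation by $\lambda(n_ie-m_i)$ on $B_i$, and the identity on the rest of $B$. By \eqref{eq:translate}, $\theta$ maps $B$ into itself.

Extend $u$ to a non decreasing function on $J$. Let $\Delta$ be the countable set formed by the points of $X\cap J$ that lie outside $\bigcup J_i$, or are discontinuities of $u$, or are not accumulated by $X$ on both sides. On $(X\cap J)\setminus\Delta$, the function $u$ is injective and sends the points of $J_i$ into $B_i$. If neither $y$ nor $f_J(y)$ is in $\Delta$, then $u(f_J(y))=\theta(u(y))$ by \eqref{eq:translate} and continuity. This proves (ii).

An ergodic measure on the infinite minimal set $\Lambda$ has no atom and gives positive mass to $J$. It is determined by its normalised restriction to $J$, which is ergodic for $f_J$. By (ii), $u$ sends these restrictions injectively to ergodic measures of $\theta$ without atoms. So (iii) follows from Lemma~\ref{lem:BH}.
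\end{demo}

\section{Study of the rotation set of $F$}

\subsection{Irrational extreme points}

\begin{theo}\label{theo:main}
Let $F$ be a continuous map of degree 1 of a lifted graph of rank $d$. Then all but finitely many extreme points of $K(F)$ belong to $\IQ^d$. In particular, $K(F)$ has at most countably many extreme points.
\end{theo}

\begin{demo}
Suppose not. By Lemmas~\ref{lem:basic}(i) and \ref{lem:dichotomy}, there is a convergent sequence $(\mu_j)$ of expanding extremal measures with pairwise distinct rotation vectors $e_j$. Let $\Lambda_j$ be their supports. We make the construction of Section~\ref{subsec:cells}. By Proposition~\ref{prop:periodic}, we can choose the open set $N\supset Q$ disjoint from all the $\Lambda_j$. Then no $\Lambda_j$ meets a singular cell.

Fix a large $j$ and consider a lead for $\mu_j$. It is defined for all $k$. We have $z_0=b_{I_0}$, and $z_{k+1}=g(z_k)$ unless $z_{k+1}=b_{I_{k+1}}$. By Lemma~\ref{lem:lead}(ii), there is a cell $I$ with the following property: for arbitrarily large $n$, there exists $k$ such that $z_{k+i}=g^i(b_I)$ for $0\leq i\leq n$. Thus $g^i(b_I)$ is defined for all $i$. Let $I^i$ be the cell such that $g^i(b_I)\in(a_{I^i},b_{I^i}]$. The point $y_k\in\Lambda_j$ follows the cells $I^0,\ldots,I^n$. By compactness, there is $y^j\in\Lambda_j$ such that
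\begin{equation}\label{eq:itinerary}
h^{n_{I^0}+\cdots+n_{I^{i-1}}}(y^j)\in I^i\quad\mbox{for all }i\geq0.
\end{equation}

The sequence $(I^i)$ depends only on $I$, and there are finitely many cells. Taking a subsequence, we may assume that $I$ is the same for all $j$. Lift the points $y^j$ to points $\tilde y^j$ in one lift of $I$. The map $F^{qn_{I^i}}$ sends a lift of $I^i$ into a lift of a component of $Y$, and the latter contains exactly one lift of $I^{i+1}$. So, at the times appearing in \eqref{eq:itinerary}, the iterates of all the points $\tilde y^j$ lie in the same lift of $I^i$. Hence $\psi(F^n(\tilde y^j))-\psi(F^n(\tilde y^1))$ is bounded in $n$.

By Theorem~\ref{theo:structure}(i), the orbit of $y^j$ comes arbitrarily close to a point of rotation vector $e_j$. So $e_j$ is a limit of mean displacements over longer and longer segments of the orbit of $\tilde y^j$. The same is then true for the orbit of $\tilde y^1$. By Lemma~\ref{lem:basic}(ii) and (i), $e_j$ is the rotation vector of an ergodic measure on $\Lambda_1$. This holds for infinitely many distinct $e_j$, which contradicts Theorem~\ref{theo:structure}(iii).
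\end{demo}

\begin{rem}
No strictly convex set of dimension at least 2 is therefore equal to $\Rot(F)$ or to $K(F)$. The theorem also applies to every torus homeomorphism whose rotation set is that of a graph map, as happens in the construction of \cite{BCH2}.
\end{rem}

\subsection{Corners and polytopes}

A line of $\IR^d$ is \emph{rational} if it contains two points of $\IQ^d$. An extreme point $e$ of $K(F)$ is a \emph{corner} if the closure of its cone $C$ contains no line. The vertices of a polytope are corners. In the plane, the corners are the points with more than one supporting line.

\begin{prop}\label{prop:corner}
Let $e$ be an irrational corner of $K(F)$, and suppose that $K(F)\neq\{e\}$. Then $e$ is an endpoint of a non degenerate segment contained in $K(F)$ and in a rational line.
\end{prop}

\begin{demo}
Let $\mu$ be an extremal measure with $\rho(\mu)=e$.

\textbf{Case 1:} $\mu$ is expanding. Let $J$ be an inner arc of positive mass and $\Sigma=\{t\in\Gamma\mid x_t\in J\}$. By \eqref{eq:order}, the infinite set $\Sigma$ is totally ordered by $\preceq$ and has a lower and an upper bound. Since $e$ is a corner, there is a linear form $\ell$ such that $\ell(v)\geq\|v\|$ for all $v\succeq0$. Then $\ell(\Sigma)$ is bounded, and $\|s-t\|\leq|\ell(s)-\ell(t)|$ for all $s,t\in\Sigma$. So $\overline\Sigma$ is a Lipschitz image of a compact subset of $\IR$.

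By minimality, there is $n$ such that $\Gamma=\bigcup_{k=0}^n(\Sigma-ke+\IZ^d)$. Thus $\overline\Gamma/\IZ^d$ is an infinite closed subgroup of the torus of Hausdorff dimension at most 1, that is, a finite union of parallel circles. Hence $\overline\Gamma$ is a locally finite union of parallel rational lines, one of which contains $e$. As $\Sigma$ is infinite and bounded, two of its elements $s\prec t$ lie on the same line. Since $s-t\in C$, the set $K(F)$ contains $e+c(s-t)$ for some $c>0$. This gives the segment.

\medskip
\textbf{Case 2:} $\mu$ is of rotation type. Let $D_0$ be a component of the cycle $D$, let $k$ be its period and $h=f^k$. Let $\kappa\colon H_1(G,\IZ)\to\IZ^d$ be the monodromy of the covering. It satisfies $\kappa\circ f_*=\kappa$. Choose a point $y\in(\Int D_0)\setminus V$ which is a whole fibre of $\chi$. A simple closed curve in $D_0\setminus\{y\}$ is sent by $\chi$ into an arc. Its image is a point, for otherwise uncountably many fibres would be non degenerate. Some iterate of $h$ sends this curve into a fibre containing no vertex, so $\kappa$ vanishes on it. Therefore $\kappa(H_1(D_0))=\IZ w$ for some $w\in\IZ^d$.

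Let $D_n$ be the component of $h^{-n}(D_0)$ containing $D_0$. These subgraphs increase, and
$$
h(D_{n+1})\subset D_n,\qquad h(\partial D_{n+1})\subset\partial D_n,\qquad\kappa(H_1(D_n))=\IZ w.
$$
Choose increasing components $\tilde D_n$ of $\pi^{-1}(D_n)$. There is $m\in\IZ^d$ such that $F^k(\tilde D_n)\subset\tilde D_n+m$ for all $n$, and the sets $\psi(\tilde D_n)$ stay at a uniformly bounded distance from $\IR w$. So all the rotation vectors of points of $\overline{\bigcup D_n}$ lie in $(m+\IR w)/k$. This set contains $e$, so it is a rational line.

No $D_n$ is equal to $G$, since $\mu$ is not the only invariant measure. In each edge, the subgraph $D_n$ consists of at most two intervals, which grow with $n$. Hence the limit points of the sequences $p_n\in\partial D_n$ form a non empty finite set. It is invariant under $h$, so it contains a periodic point. The rotation vector of this point is rational and lies on our line, which gives the segment.
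\end{demo}

Kwapisz \cite{K} showed that every rational polygon is the rotation set of a torus homeomorphism. For graph maps we get a complete description, in all dimensions.

\begin{theo}\label{theo:polytope}
Let $\Pi\subset\IR^d$ be a convex polytope not reduced to a point. There exists a continuous map $F$ of degree 1 of a lifted graph of rank $d$ with $K(F)=\Pi$ if and only if every irrational vertex of $\Pi$ is an endpoint of a non degenerate segment contained in $\Pi$ and in a rational line.
\end{theo}

\begin{demo}
The condition is necessary by Proposition~\ref{prop:corner}. Conversely, it allows us to write the vertices as $e_i=r_i+\alpha_iw_i$, $1\leq i\leq n$, with $r_i\in\Pi\cap\IQ^d$, $w_i\in\IZ^d\setminus\{0\}$ and $\alpha_i\in\IR$. Let $q$ be a common denominator of the $r_i$, and let $T_0$ be the cubical grid with vertex set $\frac1q\IZ^d$. For each $i$ and each vertex $v$, attach at $v$ an arc $A_{i,v}$ with free end $a_{i,v}$. Then join $a_{i,v}$ to $a_{i,v+w_i}$ by a new oriented edge of length 1. These new edges form lines, which we call lines of index $i$. We obtain a lifted graph $T$ of rank $d$, on which $\frac1q\IZ^d$ acts by translations.

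We define a map $F$ commuting with this action. On $T_0$ it is the translation by $r_1$. On the lines of index $i$ it is the translation by $r_i$, followed by the shift by $\alpha_i$ along the line. It maps the first third of $A_{i,0}$ onto a path of $T_0$ from $r_1$ to $r_i$, the second third homeomorphically onto $A_{i,r_i}$, and the last third onto the segment of a line of index $i$ that joins $a_{i,r_i}$ to $F(a_{i,0})$. This map is continuous and of degree 1.

Every orbit either falls into $T_0$, or falls into the lines of some index $i$, or stays forever in the arcs $A_{i,v}$ for some $i$. Its rotation vector is respectively $r_1$, $e_i$ or $r_i$. All the $e_i$ occur, so $K(F)=\Pi$.
\end{demo}

In particular, for $d\geq2$ the number of irrational extreme points in Theorem~\ref{theo:main} cannot be bounded in terms of $d$ alone.

\end{document}
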